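\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mean}[1]{\big\langle #1 \big\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[MEAN DISPLACEMENT AND ENERGY-MINIMIZING MAPS]{MEAN DISPLACEMENT AND ENERGY-MINIMIZING MAPS FROM NONNEGATIVE RICCI CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dibble found a homotopy-invariant lower bound for the energy of a $C^1$ map from a closed manifold with nonnegative Ricci curvature to a complete manifold with no conjugate points, and showed that it is attained precisely by totally geodesic maps. A short proof is given of this theorem and of his extensions of it to other domains and targets. The mean distance between the images of a point and of its translate by $v$ is a subadditive function of $v$. This one function produces the asymptotic semi-norm, bounds it by the derivative of the map, and settles the case of equality.
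\end{abstract}

\maketitle

\section{Introduction}

Among maps from a closed manifold with nonnegative Ricci curvature to a complete manifold with nonpositive sectional curvature, the harmonic ones are totally geodesic, by Eells--Sampson \cite{ES}, and have least energy in their homotopy classes, by Hartman \cite{Har}. The Bochner formula is of no help when the target is only known to be free of conjugate points. Dibble \cite{D} showed that totally geodesic maps still minimize energy in that setting, by finding a lower bound that they alone attain. The aim here is to give an elementary proof of his results, the first of which reads as follows.

\begin{theorem}[Dibble]\label{ricci}
Suppose that $M$ is closed and connected with nonnegative Ricci curvature, and that $N$ is complete with no conjugate points. Given a homotopy class $[F]$ of maps $M \to N$, let $S : M \to K$ be the totally geodesic surjection onto a flat semi-Finsler manifold associated to it in subsection \ref{targets}. Every $C^1$ map $f \in [F]$ satisfies $E(f) \geq E(S)$, and equality holds exactly when $f$ is totally geodesic.
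\end{theorem}

\noindent The curvature of $M$ is needed only to obtain the following structure from the Cheeger--Gromoll theorem. A \textbf{splitting} of a closed connected Riemannian manifold $M$ consists of an isometric decomposition $\hat{M} = Y \times \R^k$ of its universal cover, a finite-index subgroup $\Gamma$ of the deck group $\pi_1(M)$, and a homomorphism $\tau$ from $\Gamma$ onto a lattice $\Lambda \subset \R^k$, such that $\Gamma$ acts in the form
\begin{equation}\label{action}
    \gamma(p,x) = (\gamma p,\, x + \tau(\gamma)).
\end{equation}
Write $X = \hat{M}/\Gamma$ and $\T^k = \R^k/\Lambda$, and let $\psi_1 : X \to M$ and $q : X \to \T^k$ be the natural maps. The more general domains of \cite{D} have splittings in which $X$ is diffeomorphic to a product $M_1 \times \T^k$, $q$ is the projection, and $\ker \tau = \pi_1(M_1)$; see subsection \ref{diagrams}.

The starting point for \cite{D} was a theorem of Croke--Fathi \cite{CF}. Call a $C^1$ map $f : M \to N$ \textbf{straight} if its lift $\hat{f} : \hat{M} \to \hat{N}$ takes every geodesic to a curve $\sigma$ with $d(\sigma(s),\sigma(t)) = a|s-t|$ for some $a \geq 0$. A \textbf{homothety} is a straight map with $|df(w)| = c|w|$ for a constant $c \geq 0$. The \textbf{intersection} $i([F])$ is the linear growth rate in $t$ of the Liouville integral of the distance between the $\hat{f}$-images of the ends of a geodesic of length $t$. Throughout, $n = \dim M \geq 1$, and $c_j$ is the volume of the unit sphere $S^j$, with $c_0 = 2$.

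\begin{theorem}[Croke--Fathi]\label{cf}
If $M$ is closed, each $C^1$ map $f \in [F]$ has energy at least $n\, i([F])^2/(2c_{n-1}^2 \vol(M))$. The maps attaining this value are the homotheties.
\end{theorem}

\noindent Hattori \cite[\S 6]{Hat} later defined a quadratic variant of the intersection, which bounds the energy of smooth maps with equality when geodesics have homotopically minimizing images. To deduce Theorem \ref{ricci} from it, one would still have to construct the asymptotic semi-norm and evaluate his invariant in terms of it. Neither result is used below.

Dibble's second theorem also locates the energy levels of two kinds of homotheties. In it, $L$ denotes the length of a map, as defined in subsection \ref{energy}.

\begin{theorem}[Dibble]\label{ncp}
Suppose that $M$ has a splitting, that $N$ is complete with no conjugate points, and that $F_*$ is trivial on $\ker \tau$. (The last condition is automatic if $Y$ is compact.) With $S : M \to K$ as in subsection \ref{targets}, every $C^1$ map $f \in [F]$ satisfies
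\[
    E(f) \geq E(S) \geq \frac{k c_k^2 c_{n-1}}{n c_n^2 c_{k-1}^2} \frac{L^2(S)}{\vol(M)} \geq \frac{1}{c_{n-1}} \frac{L^2(S)}{\vol(M)}.
\]
The energy of $f$ equals

\noindent \textbf{(a)} the first bound if and only if $f$ is totally geodesic;

\noindent \textbf{(b)} the second if and only if $f \circ \psi_1 = \bar{f} \circ q$ for a homothety $\bar{f} : \T^k \to N$;

\noindent \textbf{(c)} the third if and only if $f$ is a homothety.
\end{theorem}

\noindent When $k = 0$, all three bounds are read as zero. A version for arbitrary targets, which contains \cite[Theorem 3.1]{D}, is Theorem \ref{main}.

The proof in \cite{D} applies Santal\'o's formula to a growing family of parallelotopes and estimates the boundary error. Its equality cases use a dyadic subdivision, the density of rational directions, Poincar\'e recurrence, and Theorem \ref{cf}. It also imports the asymptotic semi-norm from \cite{BBI}, the map $S$ from \cite{ES}, and an inequality for the gamma function. All of these are avoided here. The translations of $\R^k$ preserve the volume of $X$, so the \textbf{mean displacement}
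\[
    D(v) = \frac{1}{\vol(X)} \int_X d\big( \hat{f}(p,x), \hat{f}(p,x+v) \big)
\]
is subadditive. Its slope at infinity is the asymptotic semi-norm of $v$, which is therefore at most $D(v)$, and $D(v)$ is at most the mean of $|d\hat{f}(0,v)|$. Completing a square then gives the energy bound together with its equality case.

The idea of averaging a subadditive quantity over a measure-preserving flow is that of Croke--Fathi, and averaging over parallel curves in a torus goes back to Loewner (see \cite{Pu}). The simplification comes from using the whole group of translations in place of the geodesic flow. The average is then subadditive in the vector $v$ rather than only in time, so it constructs the semi-norm, in all directions at once, as well as estimating it.

\subsection*{Organization of the paper}

Section 2 fixes definitions, shows that the domains of \cite{D} have splittings, and computes the dimensional constants. In Section 3, subsection \ref{statement} states the result for arbitrary targets, subsections \ref{torus} and \ref{inequalities} prove it, and subsection \ref{targets} constructs $S$ and deduces Theorems \ref{ricci} and \ref{ncp}.

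\section{Preliminaries}

\subsection{Energy and length}\label{energy}

Manifolds are connected and have no boundary. Let $h$ be a $C^1$ map from a Riemannian $n$-manifold $M$ to a manifold whose tangent spaces carry continuously varying semi-norms. As in \cite{D}, its \textbf{energy density} and \textbf{length density} at $z \in M$ are the following integrals over the unit sphere $S_zM$:
\[
    e_h = \frac{n}{2c_{n-1}} \int_{S_zM} \|dh(w)\|^2 \,dw, \qquad \ell_h = \sqrt{\frac{n}{2c_{n-1}}} \int_{S_zM} \|dh(w)\| \,dw.
\]
Their integrals over $M$ are the \textbf{energy} $E(h)$ and the \textbf{length} $L(h)$. The trace of a quadratic form on $\R^n$ is $n$ times its average on $S^{n-1}$, so $e_h = \frac{1}{2}|dh|^2$ when the target is Riemannian; this way of writing the energy is due to Croke \cite{C}. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
    e_h \geq \ell_h^2/c_{n-1},
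\end{equation}
with equality at $z$ exactly when $\|dh(\cdot)\|$ is constant on $S_zM$.

\subsection{Totally geodesic maps and conjugate points}\label{conjugate}

A \textbf{geodesic} is a solution, possibly constant, of the geodesic equation, and a map is \textbf{totally geodesic} if it takes geodesics to geodesics. Every tangent vector of a closed manifold is the initial velocity of a geodesic defined on $\R$. Uniqueness of that geodesic is never needed, so a $C^1$ metric on $M$ suffices wherever curvature is not mentioned.

Minimizing curves of constant speed are geodesics, so straight maps are totally geodesic. If $N$ is complete with no conjugate points, the Cartan--Hadamard theorem says that the exponential map at each point of $\hat{N}$ is a diffeomorphism. Thus every geodesic of $\hat{N}$ minimizes, and a $C^1$ map into $N$ is straight if and only if it is totally geodesic. Also, $N$ is then a finite-dimensional aspherical space, so $\pi_1(N)$ is torsion-free \cite[Proposition 2.45]{Hatcher}.

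\subsection{Splittings and commutative diagrams}\label{diagrams}

The following is the form in which the splitting theorem will be used; see \cite[Theorem 3 and its proof]{CG1} and \cite[\S 9]{CG2}.

\begin{theorem}[Cheeger--Gromoll]\label{cg}
The universal cover of a closed manifold with nonnegative Ricci curvature is an isometric product $Y \times \R^k$ with $Y$ compact. Deck transformations are products of isometries of the two factors. Those acting on $\R^k$ by translation form a subgroup of finite index, and their translation vectors form a lattice.
\end{theorem}

\noindent In other words, such a manifold has a splitting with $Y$ compact. In any splitting with $Y$ compact, $\ker\tau$ is finite, because it acts properly discontinuously on $Y \times \{0\}$.

The hypothesis in \cite{D} is that $M$ has a finite Riemannian cover $\psi_1 : M_1 \times \T^k \to M$ that fits into a commutative diagram
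\begin{equation}\label{diagram}
    \begin{gathered}
        \xymatrix{ M_0 \times \R^k \ar[r] \ar[d] & \R^k \ar[d] \\ M_1 \times \T^k \ar[r] & \T^k }
    \end{gathered}
\end{equation}
in which the horizontal maps are projections, the vertical maps are Riemannian coverings, $\T^k = \R^k/\Lambda$, and $M_0 \times \R^k$ has a product metric. The metric on $M_1 \times \T^k$ need not be a product.

\begin{lemma}\label{dictionary}
The diagram \eqref{diagram} determines a splitting of $M$ in which $Y$ is the universal cover of $M_0$, $X = M_1 \times \T^k$, $q$ is the projection, and $\ker\tau = \pi_1(M_1)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the deck group of $Y \times \R^k \to M_1 \times \T^k$. By commutativity, each $\gamma \in \Gamma$ preserves the coordinate $x \in \R^k$ modulo $\Lambda$, and so changes it by a constant $\tau(\gamma) \in \Lambda$. Here $\tau$ is the map of fundamental groups induced by the projection to $\T^k$, so it is onto with kernel $\pi_1(M_1)$. Being an isometry, $\gamma$ preserves the gradients of the components of $x$. It therefore commutes with their flows, the translations, which gives \eqref{action}.
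\end{proof}

\noindent In this notation, Theorem \ref{ncp}(b) says that $f \circ \psi_1$ is constant on the $M_1$-fibers and restricts to a homothety of the flat torus on the $\T^k$-fibers. The condition $k = n$ says that $M_1$ is a point.

\begin{remark}
The statement of \cite[Theorem 1.3]{D} asks only that $M_0$ be compact, but the construction of $K$ there uses that $\pi_1(M_1)$ is finite and $N$ is complete. This is the setting of the abstract of \cite{D}, where $M_0 \times \R^k$ is the universal cover. In that case $Y$ is compact, and Theorem \ref{ncp} applies to every homotopy class. Some condition on $\pi_1(M_1)$ is necessary, as the projection $\Sigma \times S^1 \to \Sigma$ onto a closed hyperbolic surface shows.
\end{remark}

\subsection{Volumes of spheres}

The next lemma accounts for all the dimensional constants. Its last assertion is a direct form of Dibble's remark that this inequality follows by comparing energy bounds for a projection of tori.

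\begin{lemma}\label{spheres}
Let $1 \leq k \leq n$, let $P : \R^n \to \R^k$ be the orthogonal projection, and let $\|\cdot\|$ be a semi-norm on $\R^k$. Then
\begin{align*}
    \frac{1}{c_n} \int_{S^{n-1}} \|Pw\| \,dw &= \frac{1}{c_k} \int_{S^{k-1}} \|v\| \,dv, \\
    \frac{n}{c_{n-1}} \int_{S^{n-1}} \|Pw\|^2 \,dw &= \frac{k}{c_{k-1}} \int_{S^{k-1}} \|v\|^2 \,dv.
\end{align*}
Moreover, $n c_n^2 c_{k-1}^2 \leq k c_k^2 c_{n-1}^2$.
\end{lemma}

\begin{proof}
The function $e^{-\pi|z|^2}$ has integral one on $\R^{j+1}$, so $\int_0^\infty r^j e^{-\pi r^2} dr = 1/c_j$. For $a = 1,2$, polar coordinates give
\[
    \int_{\R^n} \|Pz\|^a e^{-\pi|z|^2} \,dz = \frac{1}{c_{n+a-1}} \int_{S^{n-1}} \|Pw\|^a \,dw.
\]
By Fubini's theorem, the left side is the same for all $n \geq k$. Since $c_{n+1} = 2\pi c_{n-1}/n$, both identities follow. For the Euclidean norm they read $\int |Pw| = c_nc_{k-1}/c_k$ and $\int |Pw|^2 = kc_{n-1}/n$, and the last assertion is the Cauchy--Schwarz inequality for $|Pw|$.
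\end{proof}

\section{Proof of the main theorems}

\subsection{The result for arbitrary targets}\label{statement}

No assumption is made here on the geometry of $N$, and $Y$ need not be compact.

\begin{theorem}\label{main}
Suppose that $M$ has a splitting, that $N$ is any Riemannian manifold, and that $F_*$ is trivial on $\ker\tau$. Let $T : \T^k \to \T^m$ be the affine surjection onto a semi-Finsler torus defined in subsection \ref{torus}. Every $C^1$ map $f \in [F]$ satisfies
\[
    E(f) \geq \vol(M) e_T \geq \frac{1}{c_{k-1}} \vol(M) \ell_T^2 \geq \frac{n c_n^2 c_{k-1}}{k c_k^2 c_{n-1}^2} \vol(M) \ell_T^2.
\]
The energy of $f$ equals

\noindent \textbf{(a)} the first bound if and only if $f$ is straight, in which case it is totally geodesic;

\noindent \textbf{(b)} the second if and only if $f \circ \psi_1 = \bar{f} \circ q$ for a homothety $\bar{f} : \T^k \to N$;

\noindent \textbf{(c)} the third if and only if $f$ is a homothety, in which case $k = n$ or $f$ is constant.
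\end{theorem}

\noindent As before, the bounds are zero when $k = 0$, and integrals over $S^{k-1}$ are then omitted.

\subsection{The semi-Finsler torus associated to $[F]$}\label{torus}

Fix a lift $\hat{F} : \hat{M} \to \hat{N}$, and let $\rho = F_*$ be the homomorphism of deck groups with $\hat{F} \circ \gamma = \rho(\gamma) \circ \hat{F}$. Lifting homotopies gives every $f \in [F]$ a lift $\hat{f}$ that is equivariant for the same $\rho$. Since $\rho$ kills $\ker\tau$, the lattice $\Lambda$ acts isometrically on $\hat{N}$ by $\tau(\gamma) \cdot z = \rho(\gamma)z$. Fix $o \in \hat{N}$ and a basis of $\Lambda$. For $x \in \R^k$, let $\lfloor x \rfloor \in \Lambda$ be obtained by rounding down the coordinates of $x$ in that basis.

\begin{lemma}\label{coarse}
For each $f \in [F]$ there is a constant $C$ such that, for all $p,p' \in Y$ and $x,v \in \R^k$,
\[
    \Big| d\big( \hat{f}(p,x), \hat{f}(p',x+v) \big) - d\big( o, \lfloor v \rfloor \cdot o \big) \Big| \leq C.
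\]
\end{lemma}

\begin{proof}
The function $(p,x) \mapsto d(\hat{f}(p,x), \lfloor x \rfloor \cdot o)$ is $\Gamma$-invariant and locally bounded. As $X$ is compact, it has an upper bound $C_0$. The first distance in the statement is therefore within $2C_0$ of
\[
    d\big( \lfloor x \rfloor \cdot o, \lfloor x+v \rfloor \cdot o \big) = d\big( o, (\lfloor v \rfloor + \epsilon) \cdot o \big),
\]
where $\epsilon \in \Lambda$ has all coordinates in $\{0,1\}$. Removing $\epsilon$ changes this by at most $d(o,\epsilon \cdot o)$, and there are only finitely many such $\epsilon$.
\end{proof}

For $y = (p,x)$, write $y + v = (p,x+v)$ and $\partial_v\hat{f} = d\hat{f}(0,v)$. Angle brackets will denote the mean over $X$ of a $\Gamma$-invariant function of $y$. By \eqref{action}, the translations $y \mapsto y+v$ commute with $\Gamma$. They descend to isometries of $X$, and so they preserve means. For the same reason, $|\partial_v\hat{f}|$ and $d(\hat{f}(y),\hat{f}(y+v))$ are $\Gamma$-invariant. The mean displacement is the continuous function
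\[
    D(v) = \mean{ d\big( \hat{f}(y), \hat{f}(y+v) \big) }.
\]

\begin{lemma}\label{key}
The limit $\|v\| = \lim_{t \to \infty} d(o, \lfloor tv \rfloor \cdot o)/t$ exists and is a semi-norm on $\R^k$. For every $f \in [F]$,
\begin{equation}\label{slope}
    \lim_{t \to \infty} \frac{1}{t}\, d\big( \hat{f}(p,x), \hat{f}(p',x+tv) \big) = \|v\| \quad \text{uniformly in } p, p', x,
\end{equation}
and, if $f$ is $C^1$,
\begin{equation}\label{chain}
    \|v\| \leq D(v) \leq \mean{ |\partial_v\hat{f}| }.
\end{equation}
\end{lemma}

\begin{proof}
The triangle inequality and the invariance of means give $D(-v) = D(v)$ and
\[
    D(v+w) \leq D(v) + \mean{ d\big( \hat{f}(y+v), \hat{f}(y+v+w) \big) } = D(v) + D(w).
\]
By Fekete's lemma for continuous subadditive functions, $D(tv)/t$ converges as $t \to \infty$ to its infimum over $t > 0$, which is at most $D(v)$. The limit is even, subadditive, and positively homogeneous in $v$, so it is a semi-norm. By Lemma \ref{coarse}, both $D(tv)$ and the distance in \eqref{slope} are within $C$ of $d(o,\lfloor tv \rfloor \cdot o)$, so all three have the same growth rate. Finally, distance is at most length, so
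\[
    D(v) \leq \int_0^1 \mean{ |\partial_v\hat{f}|(y+tv) } \,dt = \mean{ |\partial_v\hat{f}| }. \qedhere
\]
\end{proof}

The group $G = \rho(\Gamma)$ is a quotient of $\Lambda$. Put $V = G \otimes \R \cong \R^m$, and let $\hat{T} : \R^k = \Lambda \otimes \R \to V$ be the induced linear surjection. Its kernel is spanned by lattice vectors that act trivially on $\hat{N}$, and these have semi-norm zero. Hence $\|v\| = \|\hat{T}v\|_\infty$ for a semi-norm $\|\cdot\|_\infty$ on $V$, and
\begin{equation}\label{stable}
    \|g\|_\infty = \lim_{j \to \infty} d(o,g^jo)/j \qquad \text{for } g \in G.
\end{equation}
A semi-norm is determined by its values on a lattice, so this is the \textbf{asymptotic semi-norm} of \cite[\S 8.5]{BBI} that is used in \cite{D}. Let $\T^m$ be the quotient of $(V,\|\cdot\|_\infty)$ by the image of $G$, and let $T : \T^k \to \T^m$ be induced by $\hat{T}$. The densities of $T$ and $T \circ q$ are constants, and for $k \geq 1$ Lemma \ref{spheres} gives
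\begin{equation}\label{densities}
    e_{T \circ q} = e_T = \frac{k}{2c_{k-1}} \int_{S^{k-1}} \|v\|^2 \,dv, \qquad \ell_{T \circ q}^2 = \frac{n c_n^2 c_{k-1}}{k c_k^2 c_{n-1}}\, \ell_T^2.
\end{equation}

\subsection{The inequalities and their equality cases}\label{inequalities}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d_Y\hat{f}$ be the derivative of $\hat{f}$ along $Y$. Since $\hat{M}$ is a Riemannian product and $X$ finitely covers $M$,
\begin{equation}\label{split}
    \frac{2E(f)}{\vol(M)} = \mean{ |d_Y\hat{f}|^2 } + \frac{k}{c_{k-1}} \int_{S^{k-1}} \mean{ |\partial_v\hat{f}|^2 } \,dv.
\end{equation}
Average the identity $a^2 - b^2 = (a-b)^2 + 2b(a-b)$ with $a = |\partial_v\hat{f}|$ and $b = \|v\|$. The last term has nonnegative mean by \eqref{chain}. Subtracting $2e_T$ from \eqref{split} therefore gives
\begin{equation}\label{deficit}
    2\Big( \frac{E(f)}{\vol(M)} - e_T \Big) \geq \mean{ |d_Y\hat{f}|^2 } + \frac{k}{c_{k-1}} \int_{S^{k-1}} \mean{ \big( |\partial_v\hat{f}| - \|v\| \big)^2 } \,dv.
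\end{equation}
This proves the first inequality. The second is \eqref{cs} for $T$, and the third is the last assertion of Lemma \ref{spheres}.

\vspace{2pt}

\noindent \textbf{(a)} Suppose that $E(f) = \vol(M)e_T$. The integrands in \eqref{deficit} are continuous, so $d_Y\hat{f} = 0$ and $|\partial_v\hat{f}| = \|v\|$ everywhere, for unit $v$ and hence for all $v$. It follows that $d(\hat{f}(y),\hat{f}(y+v)) \leq \|v\|$ for all $y$. The left side is continuous and has mean $D(v) \geq \|v\|$, so it equals $\|v\|$ identically. As $\hat{f}$ is constant along $Y$,
\begin{equation}\label{rigid}
    d\big( \hat{f}(p,x), \hat{f}(p',x') \big) = \|x'-x\| \qquad \text{for all } p,p',x,x'.
\end{equation}
Geodesics of $\hat{M}$ have the form $t \mapsto (\beta(t),x+tv)$, so \eqref{rigid} implies that $f$ is straight.

Conversely, let $f$ be straight, and let $t \mapsto (\beta(t),x+tv)$ be a geodesic with any given initial velocity $(u,v)$. For $t > 0$,
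\[
    t\,|d\hat{f}(u,v)| = d\big( \hat{f}(\beta(0),x), \hat{f}(\beta(t),x+tv) \big).
\]
Dividing by $t$ and applying \eqref{slope} yields
\begin{equation}\label{speed}
    |d\hat{f}(u,v)| = \|v\|.
\end{equation}
By \eqref{split}, $E(f) = \vol(M)e_T$. Thus this equality, straightness, and \eqref{rigid} are all equivalent.

If $k = 0$, then \eqref{rigid} says that $f$ is constant, and (b) and (c) follow. Assume from now on that $k \geq 1$.

\vspace{2pt}

\noindent \textbf{(b)} By (a) and the equality case of \eqref{cs} for $T$, the second bound is attained if and only if \eqref{rigid} holds and $\|\cdot\| = c|\cdot|$ for some $c \geq 0$. In view of \eqref{slope}, this is equivalent to the single condition
\[
    d\big( \hat{f}(p,x), \hat{f}(p',x') \big) = c|x'-x| \qquad \text{for all } p,p',x,x'.
\]
This says that $\hat{f}$ depends only on $x$ and that the induced map $\bar{f} : \T^k \to N$ is a homothety.

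\vspace{2pt}

\noindent \textbf{(c)} By \eqref{densities}, the first bound is $\vol(M)e_{T \circ q}$ and the third is $\vol(M)\ell_{T \circ q}^2/c_{n-1}$. By (a) and the equality case of \eqref{cs} for $T \circ q$, the third is attained if and only if $f$ is straight and, for some $c \geq 0$, $\|v\| = c|(u,v)|$ for all tangent vectors $(u,v)$. By \eqref{speed}, this says that $f$ is a homothety. If $k < n$, taking $u \neq 0$ and $v = 0$ gives $c = 0$, so $f$ is constant.
\end{proof}

\subsection{The case of no conjugate points}\label{targets}

It remains to define $S$, which is done by passing $T \circ q$ down from $X$ to $M$. This step plays no part in the estimates. Keep the hypotheses of Theorem \ref{main}, and suppose that $\pi_1(N)$ is torsion-free, so that $G$ is a lattice in $V$. Put $H = \rho(\pi_1(M))$ and $\hat{S}(p,x) = \hat{T}x$. Then $\hat{S}$ is onto, is affine along geodesics, and satisfies $\hat{S} \circ \gamma = \hat{S} + \rho(\gamma)$ for $\gamma \in \Gamma$.

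\begin{lemma}\label{descent}
The translation action of $G$ on $V$ extends to a free, properly discontinuous action of $H$ by affine isometries of $\|\cdot\|_\infty$, for which $\hat{S}$ is $\rho$-equivariant.
\end{lemma}

\begin{proof}
Choose $\Gamma_0 \subseteq \Gamma$ normal and of finite index in $\pi_1(M)$. For $\delta \in \pi_1(M)$, conjugation by $\rho(\delta)$ is an automorphism of the lattice $\rho(\Gamma_0)$, and so extends to a linear automorphism $A_\delta$ of $V$. It preserves $\|\cdot\|_\infty$, because the limit \eqref{stable} does not depend on $o$.

The map $\hat{S} \circ \delta - A_\delta \circ \hat{S}$ is $\Gamma_0$-invariant, hence bounded. It is also affine along every geodesic, hence constant. So $\hat{S} \circ \delta = \alpha_\delta \circ \hat{S}$ for an affine isometry $\alpha_\delta$ with linear part $A_\delta$. Since $\hat{S}$ is onto, $\alpha$ is an action of $\pi_1(M)$, in which $\gamma \in \Gamma$ translates by $\rho(\gamma)$.

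If $\rho(\delta) = 1$, then $\alpha_\delta$ is a translation. It has finite order, because a power of $\delta$ lies in $\Gamma \cap \ker\rho$, and so it is trivial. Thus $\alpha$ factors through $H$. The lattice $G$ has finite index in $H$, so the action is properly discontinuous. Its stabilizers are finite, and therefore trivial.
\end{proof}

\noindent Let $K = V/H$, and let $S : M \to K$ be induced by $\hat{S}$. Then $K$ is a closed flat semi-Finsler manifold with fundamental group $H$, and $S$ is a totally geodesic surjection covered by $T \circ q : X \to \T^m$. These are the properties that describe $K$ and $S$ in \cite[subsection 3.5]{D}. The last of them determines the energy and length:
\begin{equation}\label{final}
    E(S) = \vol(M)e_T, \qquad L^2(S) = \frac{n c_n^2 c_{k-1}}{k c_k^2 c_{n-1}} \vol(M)^2 \ell_T^2
\end{equation}
by \eqref{densities}, both being zero if $k = 0$.

\begin{proof}[Proof of Theorems \ref{ricci} and \ref{ncp}]
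By subsection \ref{conjugate}, $\pi_1(N)$ is torsion-free, and straight maps are the same as totally geodesic ones. By \eqref{final}, the three bounds in Theorem \ref{ncp} coincide with those in Theorem \ref{main}, which therefore gives the inequalities and (a)--(c). If $Y$ is compact, then $\ker\tau$ is finite, so its image in $\pi_1(N)$ is trivial for every class $[F]$. Theorem \ref{cg} supplies a splitting with $Y$ compact when $M$ has nonnegative Ricci curvature, and Theorem \ref{ricci} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBI} D. Burago, Yu. Burago, and S. Ivanov, \emph{A course in metric geometry}, Graduate Studies in Mathematics, vol. 33, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{CG1} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem{CG2} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972), 413--443.

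\bibitem{C} C. B. Croke, \emph{Lower bounds on the energy of maps}, Duke Math. J. \textbf{55} (1987), 901--908.

\bibitem{CF} C. B. Croke and A. Fathi, \emph{An inequality between energy and intersection}, Bull. London Math. Soc. \textbf{22} (1990), 489--494.

\bibitem{D} J. Dibble, \emph{Energy-minimizing maps from manifolds with nonnegative Ricci curvature}, arXiv:1805.07701.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem{Har} P. Hartman, \emph{On homotopic harmonic maps}, Canad. J. Math. \textbf{19} (1967), 673--687.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem{Hat} K. Hattori, \emph{Smooth maps minimizing the energy and the calibrated geometry}, arXiv:2304.02788.

\bibitem{Pu} P. M. Pu, \emph{Some inequalities in certain nonorientable Riemannian manifolds}, Pacific J. Math. \textbf{2} (1952), 55--71.

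\end{thebibliography}

\end{document}
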